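\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Iterated Sumsets via Kneser's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group and let $n\geq 3$. Grynkiewicz determined the structure of $A$ when $nA$ is aperiodic and $|nA|<(|A|+1)n-3$. His proof rests on the Kemperman Structure Theorem and on its extension to pairs with $|A+B|=|A|+|B|$. We prove his theorem in full with Kneser's Theorem as the only input. We also shorten the deduction of his two generalizations of Olson's theorem on subsequence sums.
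\end{abstract}

\maketitle

\section{Notation and Overview}

\subsection{Notation}
Throughout, $G$ is an abelian group, $C_m$ is cyclic of order $m$, and $[a,b]$ is an interval of integers. For finite, nonempty $A,B\subseteq G$, we write $A+B$ for the sumset and $nA$ for the sum of $n$ copies of $A$, with $0A=\{0\}$. We record the growth of these sets by
$$\gamma_0(A)=1\quad\mbox{and}\quad \gamma_k(A)=|kA|-|(k-1)A|\quad\mbox{for $k\geq 1$}.$$
Put $\la A\ra_*=\la A-A\ra$ and $\mathsf H(A)=\{g\in G:\;g+A=A\}$. The set $A$ is \emph{aperiodic} if $\mathsf H(A)$ is trivial. Every summand of an aperiodic sumset is aperiodic.

A subgroup $H$ is \emph{intermediate} if it is finite, nontrivial and proper. The quotient map is $\phi_H:G\to G/H$. The \emph{slices} of $A$ are its nonempty intersections with $H$-cosets, and its \emph{holes} are the elements of $(A+H)\setminus A$. By the \emph{pigeonhole bound} we mean the fact that $X+Y$ is an $H$-coset whenever $X$ and $Y$ each lie in an $H$-coset and $|X|+|Y|>|H|$.

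For $d\neq 0$, a finite set $X$ splits into maximal arithmetic progressions of difference $d$. Those that are not $\la d\ra$-cosets are the \emph{$d$-runs} of $X$. Their number is
$$c_d(X)=|X+\{0,d\}|-|X|.$$

A sequence $S$ over $G$ is a finite multiset. It has length $|S|$, sum $\sigma(S)$ and largest multiplicity $\mathsf h(S)$. The sums of its $n$-term subsequences form the set $\Sigma_n(S)$.

\subsection{Overview}
Kemperman \cite{kemp} classified the pairs with $|A+B|<|A|+|B|$, and Grynkiewicz \cite{step} those with $|A+B|=|A|+|B|$. From these two classifications, Grynkiewicz \cite{source} derived the following theorem. Our main purpose is to prove it directly.

\begin{theorem}\label{thm-sumset}
Let $A$ be a finite subset of a nontrivial abelian group $G$ with $\la A\ra_*=G$. Suppose that $n\geq 3$, that $nA$ is aperiodic, and that
$$|nA|<(|A|+1)n-3.$$
When $|A|=3$, one of the conclusions of Lemma \ref{lem-three} holds. When $|A|\neq 3$, one of the following holds after translating $A$. In (ii)--(v), $H$ is an intermediate subgroup, $x\in H$, $y\in G\setminus H$ and $r\geq 1$.
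\begin{itemize}
\item[(i)] $A$ lies in an arithmetic progression with at most $|A|+1$ terms.
\item[(ii)] $H=K_1\oplus K_2$ with $|K_1|=|K_2|=2$, and
$$A=(x+K_1)\cup (y+H)\cup\ldots\cup((r-1)y+H)\cup(ry+K_2).$$
\item[(iii)] $|H|=2$ and $A=\{x\}\cup(y+H)\cup\ldots\cup(ry+H)\cup\{(r+1)y\}$.
\item[(iv)] $A=\{0\}\cup\big(y+(H\setminus\{x\})\big)\cup(2y+H)\cup\ldots\cup(ry+H)$, where $r\geq 2$ if $|H|=2$.
\item[(v)] For some nonempty $A_0\subseteq H$ and $P=A_0\cup(y+H)\cup\ldots\cup(ry+H)$,
\begin{itemize}
\item[(a)] $A_0\subseteq A\subseteq P$ and $\epsilon:=|P|-|A|\leq 1$,
\item[(b)] $nA_0$ is aperiodic,
\item[(c)] $|A_0|=1$ or $|nA_0|<\min\{|\la A_0\ra_*|,\,(|A_0|+1-\epsilon)n-3\}$,
\item[(d)] $nA\setminus nA_0$ is a union of $H$-cosets, and
\item[(e)] $|nA|-n|A|=|nA_0|-n|A_0|+\epsilon n$.
\end{itemize}
\end{itemize}
In (ii)--(iv), either $|nA|=n|A|$ or $|nA|=n|A|-1=|G|-1$. In (i), the only further possibilities for $|nA|$ are $n(|A|-1)+1$ and $n|A|+1$.
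\end{theorem}

The one result we quote in its proof is due to Kneser \cite{kneser} \cite[Theorem 6.1]{book}.

\begin{theirtheorem}[Kneser's Theorem]
If $A,B\subseteq G$ are finite and nonempty and $H=\mathsf H(A+B)$, then $|A+B|\geq |A+H|+|B+H|-|H|$. In particular, if $nA$ is aperiodic, then $\gamma_k(A)\geq |A|-1$ for $k\in[1,n]$.
\end{theirtheorem}

For $|A|\geq 4$, we ask whether $A$ has at most $|H|$ holes for some intermediate subgroup $H$. If not, then (i) holds (Lemma \ref{lem-prog}). If so, and $H$ is maximal, then $\phi_H(A)$ is a progression (Lemma \ref{lem-quot}), and the pigeonhole bound gives (ii)--(v).

This dichotomy belongs to Hamidoune's isoperimetric method, and the closest earlier argument is his treatment of $|A+B|\leq|A|+|B|$ in \cite{ham-structure}. He also treated the extreme case $|nA|=n(|A|-1)+1$ in \cite{ham-topology}. Our Lemma \ref{lem-frag} collects standard facts from his method, and Lemma \ref{lem-pair} is a special case of his theorem on $2$-atoms \cite[Sections 3, 4 and 8]{ham-iso}. Lemma \ref{lem-prog} is a version of \cite[Theorem 2]{ham-structure}, which extends a theorem of Hamidoune and R{\o}dseth \cite{hr}. We prove all three in the form needed here.

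The saving comes from describing only $A$, and never a second summand. In particular, the passage to $G/H$, which in \cite{ham-structure} takes a Menger-type matching theorem and a long case analysis, becomes a count of holes. For $|A|=3$, we replace the enumeration of congruences in \cite{source} by the classical L-shaped diagram of a group with two generators \cite{wc} \cite{fiol}.

We turn to the application. A sequence over a finite group $G$ satisfies the \emph{coset condition} if each coset of each proper subgroup $H$ omits at least $|G/H|-1$ of its terms. Olson \cite{olson} proved that $\Sigma_{|G|}(S)=G$ for such sequences when $|S|\geq 2|G|-1$. The required length was lowered in \cite{gao} and \cite{gmo}, and then in \cite{source} as follows.

\begin{theorem}\label{thm-olson}
Let $G$ be finite, let $n\geq 2$, and let $S$ be a sequence over $G$ satisfying the coset condition, with $|S|=|G|+n$ and $\mathsf h(S)\leq n$. Each of the following implies $\Sigma_{|G|}(S)=G$.
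\begin{itemize}
\item[1.] $n\geq\exp(G)$.
\item[2.] $n\geq\exp(G)-1$, and $\exp(G)$ or $|G|/\exp(G)$ is prime.
\item[3.] $G$ is cyclic and $n\geq |G|/p-1$, where $p$ is the least prime factor of $|G|$.
\item[4.] $\exp(G)\leq 3$, or $|G|<12$, or $(|G|,\exp(G))=(16,4)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-nsums}
Let $G$ be finite, let $n\geq 1$, and let $S$ be a sequence over $G$ satisfying the coset condition, with $|S|\geq |G|+n-1$ and $\mathsf h(S)\leq n$. Then $\Sigma_n(S)=G$ under any of Items 1--3 above, and also when $\exp(G)\leq 3$ or $|G|<10$.
\end{theorem}

For these two theorems only, we use the subsum form of Kneser's Theorem, as does \cite{source}. It is a special case of the DeVos--Goddyn--Mohar Theorem \cite{dgm} \cite[Theorem 13.1]{book}.

\begin{theirtheorem}\label{thm-dgm}
Let $S$ be a sequence over $G$, let $1\leq n\leq |S|$, and let $H=\mathsf H(\Sigma_n(S))$. Suppose exactly $N$ cosets of $H$ contain $n$ or more terms of $S$, and $e$ terms lie outside these cosets. Then $|\Sigma_n(S)|\geq ((N-1)n+e+1)|H|$.
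\end{theirtheorem}

\section{Critical Pairs}

Fix a finite, nonempty set $A\subseteq G$. For finite, nonempty $X\subseteq G$, put
$$\delta(X)=\delta_A(X)=|A+X|-|A|-|X|,\qquad X^*=\{z\in G:\;0\notin A+X+z\}.$$
The function $\delta$ is translation invariant and equals $-1$ on singletons. We have
\begin{equation}\label{eq-total}
|G|=|A|+|X|+|X^*|+\delta(X),
\end{equation}
where both sides may be infinite. Since $A+(X\cap Y)\subseteq (A+X)\cap(A+Y)$,
\begin{equation}\label{eq-submod}
\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)\quad\mbox{when $X\cap Y\neq\emptyset$}.
\end{equation}

Call $X$ \emph{admissible} if $|X|\geq 2$ and $|X^*|\geq 2$. Let $\mu$ be the least value of $\delta$ on admissible sets, and call an admissible set attaining it a \emph{fragment}. We say that $A$ is \emph{nondegenerate} if admissible sets exist, $\mu\leq 0$, and $\delta(K)>\mu$ for every intermediate subgroup $K$.

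\begin{lemma}\label{lem-frag}
Let $A$ be nondegenerate and let $X$ be a fragment.
\begin{itemize}
\item[(a)] $X$ is aperiodic and $\mu\in\{-1,0\}$.
\item[(b)] If $G$ is finite, then $X^*$ is a fragment and $X\subseteq X^{**}$.
\item[(c)] If $|X|\leq|X^*|$ and $|X\cap(X+g)|\geq 2$, then $X\cap(X+g)$ is a fragment.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The subgroup $K=\mathsf H(A+X)$ is finite and proper, and Kneser's Theorem gives $\delta(K)\leq\delta(X)=\mu$. Hence $K$ is trivial and $\mu\geq -1$.

(b) The inclusion holds by definition. So $X^*$ is admissible, and \eqref{eq-total} gives $\delta(X^*)\leq\delta(X)$.

(c) Let $I=X\cap(X+g)$ and $U=X\cup(X+g)$. As $I$ is admissible, \eqref{eq-submod} gives $\delta(U)\leq\mu$. Then \eqref{eq-total} gives $|U^*|\geq|X^*|-|X|+|I|\geq 2$. Thus $\delta(U)\geq\mu$, and \eqref{eq-submod} gives $\delta(I)\leq\mu$.
\end{proof}

\begin{lemma}\label{lem-pair}
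If $A$ is nondegenerate, $|A|\geq 4+\mu$ and $|G|\geq 3|A|-1+2\mu$, then there is a fragment with two elements. That is, $c_d(A)=2+\mu$ for some $d\neq 0$.
\end{lemma}

\begin{proof}
Let $T$ be a fragment of least size $t$, and suppose $t\geq 3$. Lemma \ref{lem-frag} shows that $|T|\leq|T^*|$, and then that $|T\cap(T+g)|\leq 1$ for all $g\neq 0$. Hence
$$|T+Y|\geq t|Y|-\binom{|Y|}{2},\quad\mbox{with equality if $Y\subseteq T$}.$$
Take $Y\subseteq A$ with $|Y|=4+\mu$ and compare with $|A+T|=|A|+t+\mu$. This gives $|A|\geq 2t-2$ if $\mu=-1$, and $|A|\geq\max\{4,3t-6\}\geq 2t-2$ if $\mu=0$. Therefore $|G|\geq|A|+4t-5+2\mu$. We will find a set $U$ with
$$|U|=4t-6\quad\mbox{and}\quad\delta(U)\leq 2\mu-1.$$
Such a set is admissible by \eqref{eq-total}, which is a contradiction as $2\mu-1<\mu$.

Suppose $t\geq 4$. Choose distinct $t_1,\ldots,t_4\in T$ and let $T_j=\{t_1,\ldots,t_j\}$. Then $(T+T_j)\cap(T+t_{j+1})=T_j+t_{j+1}$, so \eqref{eq-submod} gives
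$$\delta(T+T_{j+1})\leq\delta(T+T_j)+\mu-\delta(T_j).$$
Here $\delta(T_1)=-1$, while $\delta(T_2),\delta(T_3)\geq\mu+1$ by the minimality of $t$. So $U=T+T_4$ has $\delta(U)\leq\mu+(\mu+1)-1-1$, as required.

Suppose $t=3$, say $T=\{0,x,y\}$. By minimality, $A+T'=A+T$ for each two-element subset $T'\subseteq T$. Let $E=(A+T)\setminus A$, so that $|E|=3+\mu$. Then
$$A+2T=(A+T)+\{0,x\}=(A+T)\cup(E+x),$$
and likewise with $y$ for $x$. Thus $(A+2T)\setminus(A+T)\subseteq(E+x)\cap(E+y)$. If $E+x=E+y$, then $E$ is a union of $\la x-y\ra$-cosets disjoint from $A$. This is impossible, because $A\cup E=A+\{x,y\}$ meets only as many of these cosets as $A$ does. Hence $|A+2T|\leq|A|+(3+\mu)+(2+\mu)$, and we can take $U=2T$, which has six elements.
\end{proof}

\begin{lemma}\label{lem-prog}
Suppose $|A|\geq 4$ and $\delta(K)>0$ for every intermediate subgroup $K$. Suppose also that there is a finite set $B$ with $\delta(B)\leq 0$ such that $B$ and $B^*$ each contain a translate of $A$. Then $A$ lies in an arithmetic progression with at most $|A|+1$ terms.
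\end{lemma}

\begin{proof}
It is enough to find $P\supseteq A$ and $d\neq 0$ with $|P|\leq|A|+1$ and $c_d(P)=1$. Indeed, if $P$ contained a $\la d\ra$-coset besides its run, then $\la d\ra$ would be intermediate with $\delta(\la d\ra)\leq 0$.

The set $A$ is nondegenerate, and $|G|\geq 3|A|-1$ by \eqref{eq-total} and Lemma \ref{lem-frag}(a). So Lemma \ref{lem-pair} applies, and it finishes the proof if $\mu=-1$. Assume $\mu=0$. Then $B$ is a fragment. By Lemma \ref{lem-frag}(b), we may assume $|B|\leq|B^*|$.

\subsection*{Step 1} \emph{Neither $B$ nor $A$ contains a coset of a nontrivial subgroup.}

Suppose $B$ contains a coset of $K\neq\{0\}$, and let $X\subseteq B$ be a minimal fragment containing that coset. By Lemma \ref{lem-frag}(c), $X\cap(X+g)=X$ for all $g\in K$, contrary to Lemma \ref{lem-frag}(a). The claim for $A$ follows from that for $B$.

\subsection*{Step 2} \emph{There are fragments $T_2\subset T_3\subset B$ with $|T_2|=2$ and $|T_3|=3$.}

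Let $d$ be any element with $c_d(A)=2$, and let $T\subseteq B$ be a fragment. The set $(T+\{0,d\})^*$ contains $B^*\cap(B^*-d)$, so it has at least $|A\cap(A-d)|=|A|-2\geq 2$ elements. Hence $\delta(T+\{0,d\})\geq 0=\delta(T)$, which says that
\begin{equation}\label{eq-runs}
c_d(A+T)\geq c_d(T).
\end{equation}

Let $u,v$ be the first terms of the runs of $A$, and let $F$ be the set of first terms of the runs of $T$. By Step 1, $F$ is nonempty and $F+u\neq F+v$. So
$$|(F+u)\cap(F+v)|<|F|\leq c_d(A+T).$$
If $a+t$ is the first term of a run of $A+T$, with $a\in A$ and $t\in T$, then $a\in\{u,v\}$ and $t\in F$. Some first term therefore has just one representation $a+t$, and then $\delta(T\setminus\{t\})\leq 0$. Thus $T\setminus\{t\}$ is a fragment if $|T|\geq 3$. Starting from $B$ and removing elements one at a time, we obtain $T_3$ and $T_2$.

\subsection*{Step 3}
Up to translation, $T_2=\{0,d\}$ and $T_3=\{0,d,x\}$. Then $c_d(A)=2$, so \eqref{eq-runs} holds for this $d$. By Step 1, we may translate $A$ so that it is the union of the runs
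$$I=[0,a]d\quad\mbox{and}\quad J=y+[0,b]d,\qquad a\geq b\geq 0,\quad a+b=|A|-2\geq 2.$$
If some $z\notin A$ has both $z-d$ and $z+d$ in $A$, we can take $P=A\cup\{z\}$. So assume that $A+T_2$ still consists of two runs, $[0,a+1]d$ and $y+[0,b+1]d$.

The set $A+T_3$ has just one element $w$ outside $A+T_2$. This forces $x\notin[-1,2]d$, so $c_d(A+T_3)\geq c_d(T_3)=2$ by \eqref{eq-runs}. Hence $w$ either is a run by itself or lengthens one of the two runs. The runs of $A+T_3$ containing $I$ and $J$ are thus
$$I'=[-\alpha,a+1+\alpha']d\quad\mbox{and}\quad J'=y+[-\beta,b+1+\beta']d,$$
where $\alpha,\alpha',\beta,\beta'\geq 0$ have sum at most $1$.

Each of $I+x$ and $J+x$ lies in one run of $A+T_3$. As $x\notin[-1,2]d$, we have $I+x\nsubseteq I'$ and $J+x\nsubseteq J'$. Since $|I|\geq 2$, it follows that $I+x\subseteq J'$. If $J+x$ were a separate run $\{w\}$, we would have $b=0$ and $|J'|=2<|I|$. So $J+x\subseteq I'$.

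Put $p=a-b$. The two inclusions give $x=y+id$ and $x+y=jd$, where
$$-\beta\leq i\leq 1-p+\beta'\quad\mbox{and}\quad -\alpha\leq j\leq 1+p+\alpha'.$$
With $q=j-i$, we obtain
$$2y=qd,\qquad p\leq 2,\qquad |q-p|\leq 2.$$

Suppose $q$ is even. Then $z=y-(q/2)d$ satisfies $2z=0$, and $J=z+[q/2,q/2+b]d$. The intervals $[0,a]$ and $[q/2,q/2+b]$ meet, because $|q-p|\leq a+b$. So an element of $I$ differs from an element of $J$ by $z$. Then $z\neq 0$ and $A$ contains a coset of $\{0,z\}$, contrary to Step 1.

Thus $q$ is odd, and $e=y-\frac{q-1}{2}d$ satisfies $2e=d$ and $qe=y$. Therefore
$$A=\big(\{0,2,\ldots,2a\}\cup\{q,q+2,\ldots,q+2b\}\big)e.$$
The set of integers in parentheses has diameter
$$\max\{2a,\,q+2b,\,2a-q\}=a+b+\max\{p,|q-p|\}\leq|A|,$$
which proves the lemma.
\end{proof}

\section{Iterated Sumsets}

We first deal with three-element sets. The list below is that of \cite[Lemma 3.1]{source}.

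\begin{lemma}\label{lem-three}
Suppose $|A|=3$, $\la A\ra_*=G$, $n\geq 3$ and $|nA|<\min\{|G|,4n-3\}$. Then one of the following holds.
\begin{itemize}
\item[(i)] $A$ lies in an arithmetic progression $P$, where
\begin{itemize}
\item[(a)] $|P|\in\{3,4\}$, or
\item[(b)] $|P|=5$ and $|nA|=|G|-1\in\{4n-5,4n-4\}$, or
\item[(c)] $|P|=6$ and $|nA|=|G|-1=4n-4=20$.
\end{itemize}
\item[(ii)] $A=\{x,y,z\}$ with $y\notin z+H$ for $H=\la x-z\ra$, where
\begin{itemize}
\item[(a)] $|H|\in\{2,3\}$, or
\item[(b)] $|H|=4$ and $|nA|=|G|-1=4n-5$, or
\item[(c)] $|H|=|G/H|=5$ and $|nA|=|G|-1=4n-4=24$.
\end{itemize}
\item[(iii)] $A=\{x,y,z\}$ with $2(y+z)=4x$, the subgroup $H=\la x-z\ra$ has index $2$, and $y\notin z+H$. Also $G\cong C_2\oplus C_{\exp(G)}$, $4\mid\exp(G)$ and $|nA|=|G|-1=4n-5$.
\item[(iv)] $G$ is cyclic of order $m$ with $8\nmid m$, a translate of $A$ equals $\{0,1,\frac m2-1\}g$ for a generator $g$, and $|nA|=|G|-1=4n-5$.
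\end{itemize}
In (i)(a) and (ii)(a), either $|nA|\in\{2n+1,3n\}$ or $|nA|=3n-1=|G|-1$. If $|nA|<3n-1$, then (i) holds with $|P|=3$ or (ii) holds with $|H|=2$.
\end{lemma}

\begin{proof}
Translate so that $A=\{0,a,b\}$, and define $\pi:\N^2\to G$ by $\pi(i,j)=ia+jb$. Order $\N^2$ by $i+j$, breaking ties by $j$. Let $D$ consist of the least point of each nonempty fibre of $\pi$. Then $\gamma_k=\gamma_k(A)$ counts the points of $D$ with $i+j=k$.

The order respects addition, so the complement of $D$ is a union of quadrants $c+\N^2$. Call its coordinatewise minimal points \emph{corners}. A corner and its representative in $D$ are never both positive in the same coordinate, since otherwise we could subtract a unit vector from both. So a corner off the axes has image $0$. There is at most one such corner: two of them, $(p,q)$ and $(p',q')$ with $p<p'$, would give points $(p'-p,0)$ and $(0,q-q')$ of $D$ with the same image.

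Let $(\ell,0)$ and $(0,m)$ be the corners on the axes, allowing $\ell$ or $m$ to be infinite. Write $\mathbf 1_t$ for $1$ if $k\geq t$ and $0$ otherwise. By inclusion--exclusion,
$$\gamma_k-\gamma_{k-1}=
\begin{cases}
1-\mathbf 1_\ell-\mathbf 1_m-\mathbf 1_{p+q}+\mathbf 1_{\ell+q}+\mathbf 1_{m+p}&\mbox{with an off-axis corner $(p,q)$,}\\
1-\mathbf 1_\ell-\mathbf 1_m+\mathbf 1_{\ell+m}&\mbox{without one.}
\end{cases}$$
In the first case, if $\ell$ is finite, then $\pi(\ell,0)=\pi(0,j)$ with $j\leq\ell$. So $(0,j+q)$ has the same image as $(\ell-p,0)\in D$, whence $m\leq\ell+q$. Similarly $\ell\leq m+p$. In both formulas, then, no added indicator switches on before a subtracted one. Moreover, if they all switch on, then $D$ is finite.

Consequently, there is an $s\geq 2$ with the following property:
\begin{quote}
$(\gamma_k)$ begins $1,2,\ldots,s$ and never exceeds $s$; once it drops below $s$, it decreases strictly until it reaches $0$.
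\end{quote}
Here $s$ is finite, as $\binom{n+2}{2}>4n-3$. Note that $\gamma_{k+1}=0$ only if $kA=G$. Hence $\gamma_{n+1}\geq 1$ and $\gamma_n\geq 2$.

The number $s$ is the least length at which two different sequences over $A$ have the same sum. Two such sequences of length $s$ share no term. So we can label $A=\{u,v,w\}$ in such a way that
$$su=iv+(s-i)w\quad\mbox{with $0\leq i\leq s/2$}.$$
If $i=0$, then $H=\la u-w\ra$ has order $s$, and $v\notin w+H$ because $|G|\geq\binom{s+1}{2}>s$. If $\alpha s+\beta i=1$ for some $\alpha,\beta\in\Z$, then $e=\alpha(v-w)+\beta(u-w)$ satisfies $A-w=\{0,ie,se\}$. In this case $e$ generates $G$, and $A$ lies in a progression with $s+1$ terms. For $s\leq 5$, the only other case is $(s,i)=(4,2)$.

If $s\leq 3$, we obtain (i)(a) or (ii)(a). For $s=2$ we have $|nA|=2n+1$. For $s=3$, either $\gamma_n=3$ and $|nA|=3n$, or $\gamma_n=2$ and $|nA|=3n-1=|G|-1$.

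Let $s\geq 4$. The hypothesis on $|nA|$ says that $\sum_{k=3}^n(\gamma_k-4)\leq-2$. Among $\gamma_3,\ldots,\gamma_n$, the values below $4$ are at most one $3$ and at most one $2$. So $\gamma_n=2$, whence $n\geq 4$ and $|nA|=|G|-1\geq 4n-5\geq 3n-1$. The only possibilities for $(\gamma_0,\ldots,\gamma_{n+1})$ are
$$\begin{array}{lll}
(1,2,3,4,\ldots,4,2,1)&\quad s=4,&|G|=4n-3,\\
(1,2,3,4,\ldots,4,3,2,1)&\quad s=4,&|G|=4n-4,\\
(1,2,3,4,5,3,2,1)&\quad s=5,&|G|=4n-3=21,\\
(1,2,3,4,5,4,3,2,1)&\quad s=5,&|G|=4n-3=25.
\end{array}$$
In the third line $i\neq 0$, as $5\nmid 21$, and (i)(c) holds. In the fourth, either $u-w$ or $v-w=5e$ has order $5$, and (ii)(c) holds. If $(s,i)=(4,1)$, then (i)(b) holds. If $(s,i)=(4,0)$, then $|G|$ is even and (ii)(b) holds.

Finally, let $(s,i)=(4,2)$, and translate so that $u=0$. Then $t=v+w$ has order $2$. Hence $|G|=4n-4$, and $v$ generates the quotient $G/\la t\ra$, of order $2n-2$. The set $nA$ contains $jv+\la t\ra$ whenever $|j|\leq n-2$. The one remaining coset contains the elements $(n-1)v$ and $(n-1)w$ of $nA$. They must be equal, since $nA\neq G$. Thus $(2n-2)v=(n-1)t$. If $n$ is odd, then $G=\la t\ra\oplus\la v\ra$, and (iii) holds with $(x,y,z)=(u,w,v)$. If $n$ is even, then $v$ generates $G$ and $w=(2n-3)v$, so (iv) holds.
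\end{proof}

The next lemma is the counterpart of Lemma \ref{lem-prog} for sets with few holes.

\begin{lemma}\label{lem-quot}
Let $A\subseteq G$ be finite with $\la A\ra_*=G$. Suppose that $k\geq 2$, that $(k+1)A$ is aperiodic, and that $\gamma_k(A)\leq|A|$. If $H$ is maximal among the intermediate subgroups with $\delta_A(H)\leq 0$, then $X=\phi_H(A)$ is an arithmetic progression.
\end{lemma}

\begin{proof}
We may assume $|X|\geq 3$. Let $h=|H|$. For $x\in X$, let $A_x$ be the slice over $x$, and put $\eta_x=h-|A_x|$. The total number of holes $\eta=h|X|-|A|$ satisfies $1\leq\eta\leq h$. By the pigeonhole bound,
\begin{equation}\label{eq-full}
A_x+A_y\mbox{ is an $H$-coset whenever }\eta_x+\eta_y<h.
\end{equation}

Every intermediate subgroup $K/H$ of $G/H$ has $\delta_X(K/H)\geq 0$. Otherwise $|A+K|\leq h|X|+|K|-h\leq|A|+|K|$, contrary to the maximality of $H$. It therefore suffices to find a nonzero $e\in G/H$ with $c_e(X)\leq 1$. For then $\la e\ra$ cannot be intermediate, so $X$ is a progression.

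We claim that, for any $j\geq 2$,
\begin{equation}\label{eq-descend}
\gamma_j(A)\leq|A|\quad\mbox{implies}\quad\gamma_j(X)\leq|X|-1.
\end{equation}
Translate so that $0\in A$ and $\eta_0\geq 1$. A coset in $jX\setminus(j-1)X$ is a sum of $j$ nonzero elements of $X$. If two of these differ, the coset lies in $jA$ by \eqref{eq-full}. If they all equal $x$, then $jA$ misses at most $\eta_x$ of its elements. Hence $\gamma_j(A)\geq h\gamma_j(X)-(\eta-\eta_0)$. So $\gamma_j(A)\leq|A|$ gives $h\gamma_j(X)<|A|+\eta=h|X|$, proving \eqref{eq-descend}.

Suppose $kX$ misses at least two elements of $G/H$. Then $(k-1)X$ is admissible for $X$, and $\delta_X((k-1)X)\leq-1$ by \eqref{eq-descend}. So $X$ is nondegenerate with $\mu=-1$. Kneser's Theorem gives
$$|G|\geq|3A|+1\geq 3|A|-1\geq 3h(|X|-1)-1,$$
whence $|G/H|\geq 3|X|-3$. Lemma \ref{lem-pair} now supplies $e$.

Suppose instead that $kX$ misses at most one element. Choose $g\notin(k+1)A$. At least $|X|-1\geq 2$ elements $x\in X$ satisfy $\phi_H(g)\in x+kX$. For each of them, \eqref{eq-full} yields an $x'\in X$ with $\eta_x+\eta_{x'}\geq h$, and in particular $\eta_x>0$. Either $x'\neq x$ for one of them, or two of them have $\eta_x\geq h/2$. In both cases $\eta=h$ and exactly two slices have holes. Therefore $X=\{x,y,z\}$ with $\eta_x\geq\eta_y>\eta_z=0$, and $|A|=2h$.

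All cosets in $z+(k-1)X$ lie in $kA$, and by \eqref{eq-descend} there are at most two other cosets in $kX$. In each of those, $kA$ misses at most $\eta_y$ elements, except that it may miss up to $\eta_x$ in the coset $kx$. Hence $|G\setminus kA|\leq h+\eta_x+\eta_y=|A|$. As $g-2A$ is disjoint from $(k-1)A$, we obtain
$$|2A|\leq|G\setminus kA|+\gamma_k(A)\leq 2|A|.$$
Now \eqref{eq-descend} with $j=2$ gives $|2X|\leq 5$. So $X=\{u,v,w\}$ with $2u=2v$ or $2u=v+w$, and $e=u-v$ has $c_e(X)\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sumset}]
As $G$ is nontrivial, $|A|\geq 2$ and $nA\neq G$. If $A$ is a progression, then (i) holds with $|nA|=n(|A|-1)+1$. By this and Lemma \ref{lem-three}, we may assume that $|A|\geq 4$ and that $A$ is not a progression.

There is a $k\in[2,n-1]$ with $\gamma_k(A)\leq|A|$. Otherwise Kneser's Theorem would give
$$|nA|\geq|A|+(n-2)(|A|+1)+|A|-1=(|A|+1)n-3.$$
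Then $B=(k-1)A$ has $\delta_A(B)\leq 0$ and contains a translate of $A$. Also $A-g\subseteq B^*$ for any $g\notin(k+1)A$.

Suppose $\delta_A(H)>0$ for all intermediate $H$. Then (i) holds by Lemma \ref{lem-prog}. After translating, and reversing the progression if necessary, $A=([0,m]\setminus\{t\})e$, where $e$ generates $G$, $m=|A|$ and $1\leq t\leq m/2$. If $t\geq 2$, then $nA=[0,nm]e$ has $nm+1$ elements, since $nA\neq G$. If $t=1$, then $nA=\{0\}\cup[2,nm]e$ and $|G|\geq nm$. So $|nA|=nm$ or $|nA|=nm-1=|G|-1$.

Now suppose some intermediate $H$ has $\delta_A(H)\leq 0$. As $A$ meets at least two $H$-cosets, $|H|\leq|A|$, so we may take $H$ maximal. Let $h=|H|$. By Lemma \ref{lem-quot}, after translating,
$$A=\bigcup_{i=0}^r(iy+A_i),\qquad\emptyset\neq A_i\subseteq H,\qquad\sum_{i=0}^r(h-|A_i|)\leq h,$$
where $\phi_H(y)$ generates $G/H$ and $1\leq r<|G/H|$. We are free to reverse the order of the slices. We have $nA=\bigcup_{i=0}^{nr}(iy+S_i)$, where $S_i$ is the union of the sets $A_{i_1}+\ldots+A_{i_n}$ with $i_1+\ldots+i_n=i$.

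Suppose $S_i\neq H$ with $0<i<nr$. Some representation of $i$ uses two different indices $p$ and $q$. The pigeonhole bound forces $|A_p|+|A_q|=h$, so $A_j=H$ for $j\neq p,q$. An element $z\in H$ is missing from $A_p+A_q$ only if $z-A_p=H\setminus A_q$. The difference of two such elements stabilizes $A_p$ and $A_q$, and hence $A$. So $|A_p+A_q|=h-1$, and
\begin{equation}\label{eq-triple}
A_p+A_q+A_j=H\quad\mbox{whenever $|A_j|\geq 2$}.
\end{equation}
The number of indices occurring in representations of $i$ is $1+\min\{r,i,nr-i\}$, and only $p$ and $q$ can occur. If $2\leq i\leq nr-2$, then $r=1$ and $S_i$ contains a translate of $2A_0+2A_1$. This contradicts \eqref{eq-triple}, as $|A|\geq 4$. So, up to reversal, $i=1$. Then $\{p,q\}=\{0,1\}$ and $S_1=(n-1)A_0+A_1$, and \eqref{eq-triple} gives $|A_0|=1$. Up to reversal, this leaves three cases.

\subsection*{Case A} $S_1\neq H$.

Here $|A_0|=1$, $|A_1|=h-1$ and $|A|=rh\geq 4$, so (iv) holds. As $|A_r|>h/2$, we have $2A_r=H$. So $S_i=H$ for all $i\in[2,nr]$, and $nA\neq G$ implies $nr\leq|G/H|$. If this inequality is strict, then $|nA|=nrh$. Otherwise $|nA|=nrh-1=|G|-1$.

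\subsection*{Case B} $S_i=H$ for all $i\in[1,nr]$.

Here $nr<|G/H|$, and $nA$ is the disjoint union of $nA_0$ and $nr$ cosets of $H$. This gives (v)(b) and (v)(d). With $\epsilon=|A_0|+rh-|A|$, the equality $|nA|=|nA_0|+nrh$ is (v)(e). By the hypothesis and Kneser's Theorem,
$$n-3>|nA_0|-n|A_0|+\epsilon n\geq 1-n+\epsilon n.$$
So $\epsilon\leq 1$, which gives (v)(a). The first inequality and (v)(b) give (v)(c).

\subsection*{Case C} $S_i=H$ for $0<i<nr$, but $nA_0\neq H$ and $nA_r\neq H$.

The pigeonhole bound gives $|A_0|,|A_r|\leq h/2$. So both equal $h/2$, the other slices have no holes, and $|A|=rh$. Since $3A_0\neq H$, it also gives $|2A_0|\leq h/2=|A_0|$. Thus $A_0$ is a coset of a subgroup $K_1$ of index $2$ in $H$. Likewise $A_r$ is a coset of such a subgroup $K_2$.

As $K_1\cap K_2$ stabilizes $A$, it is trivial. If $K_1\neq K_2$, then (ii) holds. If $K_1=K_2$, then $h=2$ and $r\geq 2$, and (iii) holds with $r-1$ in place of $r$. Again $nr\leq|G/H|$, and $|nA|=nrh$ if this is strict. Otherwise $nA_0$ and $nry+nA_r$ lie in $H$ without covering it. Their union then has $h-1$ elements, so $|nA|=nrh-1=|G|-1$.
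\end{proof}

The applications need only the following part of \cite[Corollary 3.3]{source}.

\begin{corollary}\label{cor-exp}
Let $G$ be finite and let $\la A\ra_*=G$. If $n|A|>|G|$ and $nA\neq G$, then $n\leq\exp(G)-1$. Equality requires that $G$ be noncyclic and $\exp(G)$ composite.
\end{corollary}

\begin{proof}
We induct on $|G|$. The hypotheses pass to $G/\mathsf H(nA)$, and the conclusion there implies the conclusion for $G$. So assume $nA$ is aperiodic. If $G$ is cyclic, then $n+1\leq|nA|<\exp(G)$, as required. Let $G$ be noncyclic, so that $A$ lies in no progression.

The pigeonhole bound gives $n\geq 3$, and we have $|nA|\leq|G|-1\leq n|A|-2$. Hence $A$ is as in Theorem \ref{thm-sumset}(v). For $|A|=3$ this follows from the last assertion of Lemma \ref{lem-three}, with $|A_0|=1$. By (v)(e) and Kneser's Theorem, $\epsilon=0$. So $nA$ contains $iy+H$ for $i\in[1,nr]$, whence
$$nr<|G/H|\leq\exp(G).$$

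If $n+1=\exp(G)$ were prime, we would have $r=1$ and $|G|=(n+1)|H|$. Then $n|A_0|=n|A|-n|H|>|H|>n$, so $|A_0|\geq 2$. By (v)(b), a translate of $A_0$ would be a counterexample in the smaller group $\la A_0\ra_*$.
\end{proof}

\section{Subsequence Sums}

Both theorems on sequences follow from one lemma. The last paragraph of its proof is the argument of \cite[Lemma 4.1]{source}.

\begin{lemma}\label{lem-seq}
Let $G$ be finite, let $n\geq 1$, and let $S$ satisfy the coset condition, with $|S|\geq|G|+n-1$ and $\mathsf h(S)\leq n$. Suppose $\Sigma_n(S)\neq G$. Put $H=\mathsf H(\Sigma_n(S))$ and $Q=G/H$. Then
\begin{itemize}
\item[(a)] $(n-2)(|H|-1)\geq|S|-|G|-n+2\geq 1$,
\item[(b)] $|Q|\geq n+2$, and
\item[(c)] $n\leq\exp(Q)-1$, with equality only if $Q$ is noncyclic and $\exp(Q)$ is composite.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X\subseteq Q$ be the set of elements occurring at least $n$ times in $\phi_H(S)$, and let $N=|X|$. Let $t_1,\ldots,t_e$ be the terms of $\phi_H(S)$ outside $X$. Theorem \ref{thm-dgm} and $\mathsf h(S)\leq n$ give
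\begin{equation}\label{eq-seq}
|Q|\geq(N-1)n+e+2\quad\mbox{and}\quad|S|\leq Nn|H|+e.
\end{equation}
Eliminating $N$, we find $(n-e-2)(|H|-1)\geq|S|-|G|-n+2\geq 1$. This proves (a) and shows that $e\leq n-3$. Hence $Nn|H|\geq|S|-e>|G|$, so $nN>|Q|$. If $N=1$, then $e\leq|Q|-2$ by \eqref{eq-seq}, contrary to the coset condition. So $N\geq 2$, and (b) follows.

Put $k=n-e$. The set
$$\phi_H(\Sigma_n(S))=kX+(X\cup\{t_1\})+\ldots+(X\cup\{t_e\})$$
is an aperiodic, proper subset of $Q$ containing $nX$. Thus (c) follows from Corollary \ref{cor-exp} once we know that $\la X\ra_*=Q$.

If $\la X\ra_*\neq Q$, the coset condition places some $t_i$, say $t_1$, outside $X+\la X\ra_*$. Then $kX+(X\cup\{t_1\})$ contains two disjoint translates of $kX$. Kneser's Theorem now gives the contradiction
\[|Q|\geq 2\big(k(N-1)+1\big)+(e-1)N=nN+(k-1)(N-2)>|Q|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nsums}]
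Suppose $\Sigma_n(S)\neq G$, and apply Lemma \ref{lem-seq}. By (a), $n\geq 3$ and $|H|\geq 2$. Item 1 contradicts (c). If $n\geq\exp(G)-1$, then (c) shows that $\exp(G)=\exp(Q)$ is composite and $Q$ is noncyclic. So $|G|/\exp(G)=|H|\cdot(|Q|/\exp(Q))$ is composite too, which excludes Item 2. Item 3 fails because $|G|/p\geq|Q|\geq n+2$. Finally, $\exp(G)\geq n+1\geq 4$ and $|G|\geq 2(n+2)\geq 10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-olson}]
Taking complements gives $\Sigma_{|G|}(S)=\sigma(S)-\Sigma_n(S)$. Suppose $\Sigma_n(S)\neq G$. By Theorem \ref{thm-nsums}, it remains to show that $|G|\geq 12$ and $(|G|,\exp(G))\neq(16,4)$. Lemma \ref{lem-seq}(a) now reads $(n-2)(|H|-1)\geq 2$. If $n\geq 4$, then (b) and (c) give $|G|\geq 12$ and $\exp(G)\geq 5$. If $n=3$, then $|H|\geq 3$ and $|Q|\geq 5$, so $|G|=|H||Q|$ is at least $15$ and is not $16$.
\end{proof}

\end{document}
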